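\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NK}{\operatorname{NK}}
\newcommand{\KH}{\operatorname{KH}}
\newcommand{\holim}{\operatornamewithlimits{holim}}

\begin{document}

\title{On the exponent of the Nil $K$-groups of quasi-excellent schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

All schemes in this paper are Noetherian, and $N$ denotes a positive integer. The Nil $K$-groups of a scheme $X$ measure the failure of $K$-theory to be homotopy invariant. They vanish if $X$ is regular, and by a theorem of Weibel~\cite{weibel}, they are $N$-power torsion groups if $X[1/N]$ is regular. For $N$ a prime, Morrow has conjectured that this torsion is bounded~\cite[Conj.~A.1]{cpt}, and he has proved it for quasi-excellent schemes that admit a suitable resolution of singularities. Here we prove the conjecture for all quasi-excellent schemes, without resolution of singularities. We also show that the conclusion can fail if quasi-excellence is omitted.

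To state the results, let $K(X)$ be the non-connective $K$-theory spectrum of~\cite{tt}, and let $\NK(X)$ be the cofiber of $K(X) \to K(\mathbb{A}^1_X)$. The zero section gives a natural decomposition
$$K_q(\mathbb{A}^1_X) = K_q(X) \oplus \NK_q(X).$$
For a ring or a differential graded ring $A$, we define $\NK(A)$ in the same way from the map $A \to A[t]$.

\begin{bigthm}\label{main}
Let $X$ be a quasi-excellent scheme such that $X[1/N]$ is regular. Then, for every integer $q$, the group $\NK_q(X)$ is annihilated by a power of $N$.
\end{bigthm}

The power that we obtain depends on $q$ and is not explicit. We do not assume $X$ to be reduced, flat over $\Z$, or of finite dimension. The singular locus of a quasi-excellent scheme is closed, so an integer $N$ as in Thm.~\ref{main} exists whenever $X \otimes \Q$ is regular. In particular, the theorem applies to every scheme of finite type over $\Z$ or $\Z_p$ with smooth generic fiber. It has the following consequence for homotopy $K$-theory.

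\begin{bigthm}\label{kh}
Let $X$ be a quasi-excellent scheme of finite dimension such that $X[1/N]$ is regular. Then, for every integer $q$, the kernel and cokernel of
$$K_q(X) \to \KH_q(X)$$
are annihilated by a power of $N$.
\end{bigthm}

It follows that $K(X;\Z_p)[1/p] \to \KH(X;\Z_p)[1/p]$ is an equivalence for every prime $p$.

Morrow's conjecture arose from the work of Chinburg, Pappas, and Taylor on group rings. They prove that $\NK_q(R[G])$ has finite exponent if $G$ is finite, $R$ is regular and flat over $\Z$, and $R/p$ is regular for all $p$ dividing $|G|$~\cite{cpt}. For quasi-excellent rings, only the generic fiber matters.

\begin{bigthm}\label{orders}
Let $R$ be a quasi-excellent commutative ring such that $R \otimes \Q$ is regular, and let $\Lambda$ be a $\Z$-order in a finite-dimensional semisimple $\Q$-algebra. Then, for every integer $q$, the group $\NK_q(R \otimes \Lambda)$ has finite exponent. In particular, so does $\NK_q(R[G])$ for every finite group $G$.
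\end{bigthm}

Our last result shows that the Noetherian hypothesis alone is not enough.

\begin{bigthm}\label{example}
For every prime $p$, there is a one-dimensional Noetherian local domain $R$ such that $R[1/p]$ is a field and $\NK_0(R)$ contains a copy of $\Q_p/\Z_p$.
\end{bigthm}

The starting point of the proof is an idea of Geisser and Hesselholt~\cite{gh}. They show that, in finite characteristic, a nilpotent thickening changes each $K$-group by a group of bounded exponent. They then bound bi-relative $K$-groups by observing that a constant pro-group which is isomorphic to a tower is a direct summand of one of its terms. Like Morrow, we apply this argument to the pro-descent theorem of Kerz, Strunk, and Tamme~\cite{kst}. It shows that a modification of $X$ which is an isomorphism over $X[1/N]$ changes the Nil groups only by groups of bounded exponent.

Two further steps replace resolution of singularities. First, we use Gabber's local uniformization theorem to find, locally on $X$, an alteration $Y \to X$ that annihilates all Nil groups. Second, we construct a substitute for the transfer along this alteration. We cannot flatten $Y$ over $X$, since this would modify $X[1/N]$. Instead, we extend the structure sheaf of $Y[1/N]$ to a perfect complex on a projective space. A connective algebra of endomorphisms of this complex has the same Nil groups as $Y$ up to bounded exponent, and it does admit a transfer.

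The second step uses the extension of the theorem of Geisser and Hesselholt to ring spectra by Land and Tamme~\cite{lt}. The use of alterations, flattening, and transfers in $K$-theory goes back to Kelly~\cite{kelly} and Kerz and Strunk~\cite{ks}, and the device of composing several covers to annihilate a map is familiar from work of Bhatt~\cite{bhatt}. Schemes of characteristic $p$ are also considered in Morrow's appendix to~\cite{cpt}, by way of $p$-completeness. We claim no novelty for that case, but we prove it in Sect.~\ref{finitesection} in the form that we need.

We call an abelian group \emph{bounded} if it is annihilated by a positive integer. Bounded groups are closed under subgroups, quotients, and extensions. A map of spectra is an \emph{isogeny} if every homotopy group of its cofiber is bounded, where the exponent may depend on the degree. Isogenies are closed under composition and finite homotopy limits. An \emph{alteration} is a proper, surjective, generically finite morphism of integral schemes. We will use without mention that a scheme of finite type over a quasi-excellent scheme is quasi-excellent.

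\section{Isogenies and descent}\label{descentsection}

This section collects the formal properties of Nil groups modulo bounded groups. We begin with the results on nilpotent thickenings.

\begin{theorem}\label{nil}
{\rm (i)} Let $A$ be a ring in which $N$ is nilpotent, and let $I \subset A$ be a nilpotent two-sided ideal. Then $\NK(A) \to \NK(A/I)$ is an isogeny.

{\rm (ii)} Let $A$ be a connective differential graded ring such that each $H_i(A)$ with $i > 0$ is annihilated by a power of $N$. Then $\NK(A) \to \NK(H_0(A))$ is an isogeny.
\end{theorem}

\begin{proof}
With $K$ in place of $\NK$, part~(i) is~\cite[Thm.~A]{gh}, applied to each $p$-primary factor of $A$. With $K$ in place of $\NK$, part~(ii) is the result on relative $K$-groups of $1$-connective maps in~\cite[Sect.~2]{lt}. Both hypotheses pass from $A$ to $A[t]$, and $\NK(A)$ is a natural summand of $K(A[t])$.
\end{proof}

The functor $\NK$ satisfies Zariski descent~\cite{tt} and vanishes on regular schemes. We also need two results of Vorst~\cite{vorst}; see also~\cite{vdk} and~\cite[Sect.~V.8]{kbook}. Let $R$ be a commutative ring and $q$ an integer.
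\begin{enumerate}
\item[(V1)] For $f \in R$, the group $\NK_q(R[1/f])$ is the colimit of the sequence $\NK_q(R) \to \NK_q(R) \to \cdots$ of maps induced by $t \mapsto ft$.
\item[(V2)] The augmented \v{C}ech complex of $\NK_q$ for a finite covering of $\operatorname{Spec} R$ by principal open subsets is exact.
\end{enumerate}
By~(V2) and Cartan's criterion, the Zariski sheaf associated with $\NK_q$ has sections $\NK_q(V)$ and no higher cohomology on every affine open $V$. Hence, on a separated scheme, the \v{C}ech cohomology $\check{H}^*(\cV,\NK_q)$ of a finite affine open covering $\cV$ is the cohomology of this sheaf. In particular, it does not depend on $\cV$.

We say that a scheme $X$ is \emph{$\NK$-bounded} if $\NK_q(V)$ is bounded for every open subscheme $V \subset X$ and every integer $q$.

\begin{lemma}\label{local}
{\rm (i)} A scheme covered by $\NK$-bounded open subschemes is $\NK$-bounded.

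{\rm (ii)} An affine scheme $X$ is $\NK$-bounded if all the groups $\NK_q(X)$ are bounded.

{\rm (iii)} If $N$ is nilpotent on $X$, then $X$ is $\NK$-bounded if and only if $X_{\mathrm{red}}$ is.
\end{lemma}

\begin{proof}
Part~(i) follows from the Mayer--Vietoris sequence, since we may take the covering to be finite. In~(ii), the Nil groups of a principal open subset are bounded by~(V1). Every open subset is a finite union of principal ones, and these are closed under intersection, so we conclude by the Mayer--Vietoris sequence and induction on their number. By~(i) and~(ii), part~(iii) reduces to Thm.~\ref{nil}(i).
\end{proof}

\begin{prop}\label{descent}
Let $f \colon X' \to X$ be a proper morphism which is an isomorphism over the complement of a closed subscheme $Z$, and let $E = Z \times_X X'$. Suppose that $N$ is nilpotent on $Z$ and that $Z$ and $E$ are $\NK$-bounded. Then $f^* \colon \NK(X) \to \NK(X')$ is an isogeny.
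\end{prop}

\begin{proof}
Let $Z_r \subset X$ and $E_r \subset X'$ be the $r$th infinitesimal thickenings of $Z$ and $E$. Let $F$ be the fiber of $f^*$, and let $F_r$ be the fiber of $\NK(Z_r) \to \NK(E_r)$. By~\cite[Thm.~A]{kst}, the $K$-theory spectra of $X$, $X'$, $\{Z_r\}$, and $\{E_r\}$ form a square that is cartesian on homotopy pro-groups. Applying this to the base change of $f$ to $\mathbb{A}^1_X$ and passing to the summand $\NK$, we find that
$$\pi_q(F) \to \{ \pi_q(F_r) \}$$
is an isomorphism of pro-abelian groups. Its inverse is represented by a map $\pi_q(F_r) \to \pi_q(F)$ for some $r$, and this map exhibits $\pi_q(F)$ as a direct summand of $\pi_q(F_r)$. The latter group is bounded, since $Z_r$ and $E_r$ are $\NK$-bounded by Lemma~\ref{local}(iii).
\end{proof}

The groups $\NK_q(S)$ are modules over $K_0(S)$. If $g \colon T \to S$ is proper and flat, then $Rg_*$ preserves perfect complexes and induces a map $g_* \colon \NK(T) \to \NK(S)$. For a perfect complex $\cP$ on $T$ and $z \in \NK_q(S)$, the projection formula~\cite[Sect.~3]{tt} reads
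\begin{equation}\label{projection}
g_*([\cP] \cdot g^*z) = [Rg_*\cP] \cdot z.
\end{equation}

\begin{lemma}\label{rank}
Let $S$ be an integral scheme, and let $\xi \in K_0(S)$ have rank $\delta \neq 0$. Then the kernel of multiplication by $\xi$ on $\NK_q(S)$ is bounded.
\end{lemma}

\begin{proof}
The class $\delta - \xi$ vanishes on the members of a finite open covering $S_1, \dots, S_k$. It therefore lifts to $K_0(S \text{ on } S \smallsetminus S_i)$ for each $i$. The product of these lifts has empty support, so $(\delta - \xi)^k = 0$. If $\xi z = 0$, then $\delta^k z = (\delta - \xi)^k z = 0$.
\end{proof}

\section{Alterations}\label{alterationsection}

In this section, we show that, locally on any integral quasi-excellent scheme, a single alteration annihilates the Nil groups in all degrees.

We say that a morphism $g \colon Y \to X$ \emph{factors locally through regular schemes} if $Y$ has an open covering by subschemes $V$ such that each $g|_V$ is a composite $V \to T \to X$ with $T$ regular. This property is preserved by composition with any morphism $Y' \to Y$ and by base change to an open subscheme of $X$. We use Gabber's weak local uniformization theorem in the following form~\cite[Exp.~VII, Thm.~1.1; Exp.~II, Thm.~3.2.1]{ilo}.

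\begin{theorem}\label{gabber}
Every integral quasi-excellent scheme $X$ admits an alteration $Y \to X$ that factors locally through regular schemes.
\end{theorem}

The scheme $Y$ itself need not be regular. We also recall the dimension inequality~\cite[5.6.5]{ega}: if $g \colon Y \to X$ is an alteration, then
\begin{equation}\label{dimension}
\dim \cO_{Y,y} \leqslant \dim \cO_{X,g(y)} \qquad (y \in Y).
\end{equation}

\begin{prop}\label{kill}
Let $X$ be an integral affine quasi-excellent scheme, and let $x \in X$. There exist an alteration $Y \to X$, with $Y$ a closed subscheme of some $\mathbb{P}^n_X$, and an open neighborhood $W_0$ of $x$ such that
$$\NK_q(W) \to \NK_q(Y \times_X W)$$
is zero for every affine open subscheme $W \subset W_0$ and every integer $q$.
\end{prop}

\begin{proof}
Let $d = \dim \cO_{X,x}$. By Thm.~\ref{gabber}, there is a sequence of alterations
$$Y = Y_{d+1} \to Y_d \to \cdots \to Y_0 = X,$$
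each of which factors locally through regular schemes. By Chow's lemma, we may assume that $Y$ is a closed subscheme of $\mathbb{P}^n_X$.

The fiber $Y_x$ has dimension at most $d$ by~(\ref{dimension}). Hence there are $d+1$ homogeneous polynomials of positive degree over $k(x)$ with no common zero on $Y_x$. After multiplying them by non-zero scalars, we may lift them to homogeneous polynomials over $\cO(X)$. The common zero locus of the lifts in $Y$ has closed image in $X$. We let $W_0$ be the complement of this image, which contains $x$. For $W \subset W_0$ affine, the scheme $Y \times_X W$ is then covered by $d+1$ affine open subsets. We fix such a $W$ and write $S_i = Y_i \times_X W$.

Let $\cV$ be a finite affine open covering of a separated scheme $S$. By Zariski descent, $\NK(S)$ is the totalization of the cosimplicial spectrum obtained from the \v{C}ech nerve of $\cV$. This gives a spectral sequence
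$$E_2^{s,t} = \check{H}^s(\cV,\NK_t) \Rightarrow \NK_{t-s}(S).$$
Only finitely many columns are non-zero, so the spectral sequence converges strongly and defines a finite descending filtration $F^s\NK_q(S)$ with $F^0\NK_q(S) = \NK_q(S)$.

We choose finite affine open coverings $\cV_i$ of $S_i$ by induction on $i$. We require each $V \in \cV_{i+1}$ to map into a chosen member $\lambda(V) \in \cV_i$, and we require $V \to S_i$ to factor through a regular scheme $T_V$. For $V_0, \dots, V_s \in \cV_{i+1}$, the morphism
$$V_0 \cap \dots \cap V_s \to \lambda(V_0) \cap \dots \cap \lambda(V_s)$$
factors through the inverse image of its target in $T_{V_0}$. This inverse image is regular, so the morphism induces zero on all Nil groups. Consequently, the map of spectral sequences defined by $\lambda$ is zero, and pull-back along $S_{i+1} \to S_i$ carries $F^s\NK_q(S_i)$ into $F^{s+1}\NK_q(S_{i+1})$.

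It follows that $\NK_q(W)$ maps into $F^{d+1}\NK_q(S_{d+1})$. The $E_2$-term for $S_{d+1}$ does not depend on the covering, as we saw in Sect.~\ref{descentsection}, and $S_{d+1}$ has a covering by $d+1$ affine open subsets. Thus $E_2^{s,t} = 0$ for $s > d$, and $F^{d+1}\NK_q(S_{d+1}) = 0$.
\end{proof}

We will combine Prop.~\ref{kill} with the flattening theorem of Raynaud and Gruson~\cite[I, Thm.~5.2.2]{rg}, which we now state.

\begin{theorem}\label{flatten}
Let $P \to X$ be a morphism of finite type, let $U \subset X$ be open, and let $\mathcal{M}$ be a coherent sheaf on $P$ that is flat over $U$. There is a blow-up $X' \to X$ with center disjoint from $U$ such that the strict transform of $\mathcal{M}$ is flat over $X'$.
\end{theorem}

Here the strict transform is the quotient of the pull-back of $\mathcal{M}$ to $P \times_X X'$ by the sections supported over the exceptional divisor.

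\section{The theorem in finite characteristic}\label{finitesection}

We now treat the case of Thm.~\ref{main} in which $X[1/N]$ is empty.

\begin{theorem}\label{finite}
A quasi-excellent scheme on which $N$ is nilpotent is $\NK$-bounded.
\end{theorem}

\begin{proof}
By Lemma~\ref{local}(i), it suffices to show that every point $x$ of every such scheme $X$ has an $\NK$-bounded open neighborhood. We argue by induction on $d = \dim \cO_{X,x}$. By Lemma~\ref{local}(iii), we may assume that $X$ is reduced and affine.

We first draw a consequence from the inductive hypothesis. Let $f \colon X' \to X$ be proper and an isomorphism outside a nowhere dense closed subscheme $Z$. Suppose that $E = f^{-1}(Z)$ is nowhere dense in $X'$ and that $\dim \cO_{X',y} \leqslant d$ for all $y$ over $x$. We claim that
\begin{equation}\label{small}
\NK(W) \to \NK(X' \times_X W)
\end{equation}
is an isogeny for every sufficiently small open neighborhood $W$ of $x$. Indeed, the local rings of $Z$ and $E$ at points over $x$ have dimension less than $d$; if $d = 0$, there are no such points. So these points have $\NK$-bounded open neighborhoods in $Z$ and $E$. Since $Z$ and $E$ are proper over $X$, Lemma~\ref{local}(i) shows that $Z \times_X W$ and $E \times_X W$ are $\NK$-bounded for small $W$. Prop.~\ref{descent} now gives the claim.

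We apply the claim with $X'$ the disjoint union of the irreducible components of $X$. By Lemma~\ref{local}(ii), this reduces us to the case where $X$ is integral.

Let $Y \to X$ and $W_0$ be as in Prop.~\ref{kill}. The morphism $Y \to X$ is flat over a dense open subset. By Thm.~\ref{flatten}, there is a blow-up $X' \to X$ with nowhere dense center such that the strict transform $g \colon Y' \to X'$ of $Y$ is flat. By~(\ref{dimension}), the claim applies to $X' \to X$. We may therefore replace $X$ by an affine open neighborhood of $x$ in $W_0$ such that $\NK(X) \to \NK(X')$ is an isogeny.

Let $z' \in \NK_q(X')$ be in the image of $\NK_q(X)$. Since $Y' \to X$ factors through $Y$, we have $g^*z' = 0$. Hence $[Rg_*\cO_{Y'}] \cdot z' = 0$ by~(\ref{projection}). The rank of $Rg_*\cO_{Y'}$ is the degree of the alteration, so Lemma~\ref{rank} shows that the image of $\NK_q(X) \to \NK_q(X')$ is bounded. Its kernel is bounded too. Thus $\NK_q(X)$ is bounded for all $q$, and Lemma~\ref{local}(ii) applies.
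\end{proof}

\begin{cor}\label{modification}
Let $f \colon S' \to S$ be a proper morphism of quasi-excellent schemes which is an isomorphism over $S[1/N]$. Then $f^* \colon \NK(S) \to \NK(S')$ is an isogeny.
\end{cor}

\begin{proof}
The closed subschemes of $S$ and $S'$ defined by $N$ are $\NK$-bounded by Thm.~\ref{finite}, so Prop.~\ref{descent} applies.
\end{proof}

\section{The theorem in mixed characteristic}\label{mixedsection}

This section contains the proofs of Thms.~\ref{main} and~\ref{kh}. The main point is Prop.~\ref{transfer}, which takes the place of a transfer along an alteration that is not flat. It rests on the following two lemmas.

\begin{lemma}\label{extend}
Let $X$ be an integral affine scheme such that $U = X[1/N]$ is regular and non-empty, and let $Y \subset \mathbb{P}^n_X$ be a closed subscheme. There exist a blow-up $X' \to X$ with center disjoint from $U$ and a bounded complex $\cP$ of vector bundles on $\mathbb{P}^n_{X'}$ whose restriction to $\mathbb{P}^n_U$ is quasi-isomorphic to $\cO_{Y[1/N]}$.
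\end{lemma}

\begin{proof}
Since $\mathbb{P}^n_X$ has an ample line bundle, there is, for every $e \geqslant 1$, an exact sequence
$$0 \to \cK \to \cE_{e-1} \to \cdots \to \cE_0 \to \cO_Y \to 0$$
in which the $\cE_i$ are vector bundles. As $\mathbb{P}^n_U$ is regular and quasi-compact, we can choose $e$ so that $\cK$ is locally free on $\mathbb{P}^n_U$. Then $\cK$ is flat over $U$. Let $X' \to X$ be a blow-up as in Thm.~\ref{flatten} such that the strict transform $\cK'$ of $\cK$ is flat over $X'$. Write $\beta \colon \mathbb{P}^n_{X'} \to \mathbb{P}^n_X$ for the induced morphism.

The scheme $\mathbb{P}^n_{X'}$ is integral, so $\beta^*\cE_{e-1}$ has no non-zero sections supported over the exceptional divisor. Hence $\beta^*\cK \to \beta^*\cE_{e-1}$ factors through $\cK'$. We obtain a complex
$$\cK' \to \beta^*\cE_{e-1} \to \cdots \to \beta^*\cE_0$$
which restricts to a resolution of $\cO_{Y[1/N]}$ on $\mathbb{P}^n_U$.

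The scheme $\mathbb{P}^n_{X'}$ also has an ample line bundle, so $\cK'$ has a resolution by vector bundles. The $n$th syzygy in this resolution is flat over $X'$. Its restriction to each fiber $\mathbb{P}^n_k$ is an $n$th syzygy and hence locally free, so it is itself locally free. Thus $\cK'$ has a finite resolution by vector bundles, and we obtain $\cP$ by splicing this resolution onto the complex above.
\end{proof}

\begin{lemma}\label{action}
Let $P$ be a separated quasi-excellent scheme, and let $Y' \subset P$ be a closed subscheme which is the schematic closure of $Y'[1/N]$. Let $\cP$ be a bounded complex of vector bundles on $P$ whose restriction to $P[1/N]$ is quasi-isomorphic to $\cO_{Y'[1/N]}$. Then, for every integer $q$, the subgroup
$$[\cP] \cdot \ker\bigl(\NK_q(P) \to \NK_q(Y')\bigr) \subset \NK_q(P)$$
is bounded.
\end{lemma}

\begin{proof}
Let $\cE$ be the sheaf of differential graded $\cO_P$-algebras of endomorphisms of $\cP$, graded homologically. We define $\cA \subset \cE$ by
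$$\cA_i = \begin{cases}
\cE_i & (i > 0), \\
\cO_P \cdot \operatorname{id} + d(\cE_1) & (i = 0), \\
0 & (i < 0).
\end{cases}$$
Since $d(\cE_1)$ is a two-sided ideal in the algebra of cycles of degree zero, $\cA$ is a differential graded subalgebra. Its terms are coherent, and it acts on $\cP$ from the left.

For $i > 0$, we have $H_i(\cA) = H_i(\cE)$. Over $P[1/N]$, this is a negative Ext sheaf of $\cO_{Y'}$ with itself and so vanishes. Being coherent, it is annihilated by a power of $N$. The sheaf $H_0(\cA)$ is the image of $\cO_P \to H_0(\cE)$, and hence is the structure sheaf of a closed subscheme $T \subset P$. Over $P[1/N]$, we have $H_0(\cE) = \cO_{Y'}$, so $T[1/N] = Y'[1/N]$. Therefore $Y' \subset T$, and $\NK(T) \to \NK(Y')$ is an isogeny by Cor.~\ref{modification}.

Choose a finite affine open covering $V_1, \dots, V_k$ of $P$. For a non-empty subset $I \subset \{1, \dots, k\}$, let $V_I$ be the intersection of the $V_i$ with $i \in I$, which is affine. We set
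$$\NK(\cA) = \holim_I \NK(\cA(V_I)).$$
By Zariski descent, the maps $\cO_P \to \cA \to \cO_T$ induce maps
$$\NK(P) \xrightarrow{a} \NK(\cA) \xrightarrow{c} \NK(T)$$
whose composite is the restriction map. By Thm.~\ref{nil}(ii), the map $c$ is a finite homotopy limit of isogenies and hence an isogeny. It follows that $a$ carries the kernel of $\NK_q(P) \to \NK_q(Y')$ into the kernel of $\NK_q(\cA) \to \NK_q(Y')$, which is bounded.

It remains to show that multiplication by $[\cP]$ factors through $a$. For a perfect right $\cA(V_I)$-module $M$, the complex
$$M \otimes^L_{\cA(V_I)} \cP(V_I)$$
is a perfect $\cO(V_I)$-module, since this is so for $M = \cA(V_I)$. These exact functors commute with extension of scalars along $\cO(V_I) \to \cO(V_J)$ for $I \subset J$, and with adjoining a polynomial variable. They therefore induce a map
$$m \colon \NK(\cA) \to \holim_I \NK(V_I) \simeq \NK(P).$$
For a perfect $\cO(V_I)$-module $L$, there is a canonical equivalence
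$$\bigl(L \otimes^L_{\cO(V_I)} \cA(V_I)\bigr) \otimes^L_{\cA(V_I)} \cP(V_I) \simeq L \otimes^L_{\cO(V_I)} \cP(V_I),$$
natural in $L$ and $I$, and likewise after adjoining a variable. Hence $m \circ a$ is multiplication by $[\cP]$.
\end{proof}

\begin{prop}\label{transfer}
Let $X$ be an integral affine quasi-excellent scheme such that $X[1/N]$ is regular and non-empty. Let $Y \to X$ be an alteration with $Y$ a closed subscheme of $\mathbb{P}^n_X$. Then the kernel of $\NK_q(X) \to \NK_q(Y)$ is bounded for every integer $q$.
\end{prop}

\begin{proof}
Let $b \colon X' \to X$ and $\cP$ be as in Lemma~\ref{extend}, and let $\rho \colon P = \mathbb{P}^n_{X'} \to X'$ be the projection. Let $Y' \subset P$ be the schematic closure of $Y[1/N]$. It is contained in $Y \times_X X'$, so $Y' \to X$ factors through $Y$.

Let $B$ be the kernel in the statement. For $z \in B$, the class $\rho^*b^*z$ restricts to zero on $Y'$. By Lemma~\ref{action}, there is a positive integer $k$, independent of $z$, such that $k[\cP] \cdot \rho^*b^*z = 0$. Applying $\rho_*$ and using~(\ref{projection}), we get
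$$[R\rho_*\cP] \cdot (k\,b^*z) = 0.$$
At the generic point of $X'$, the complex $R\rho_*\cP$ is the function field of $Y$ in degree zero. Its rank is therefore the degree of $Y \to X$, and Lemma~\ref{rank} shows that $b^*(B)$ is bounded. The kernel of $b^*$ is bounded by Cor.~\ref{modification}, so $B$ is bounded.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
By~\cite{weibel} and Zariski descent, we have
$$\NK_q(X)[1/N] \cong \NK_q(X[1/N]) = 0.$$
So it is enough to show that $X$ is $\NK$-bounded, and by Lemma~\ref{local}(i), we may assume that $X$ is affine. Let $\widetilde{X}$ be the disjoint union of the closures in $X$ of the irreducible components of $X[1/N]$, with their reduced structures. Since $X[1/N]$ is regular, the finite morphism $\widetilde{X} \to X$ is an isomorphism over $X[1/N]$. By Cor.~\ref{modification} and Lemma~\ref{local}(ii), we may therefore assume that $X$ is integral and that $X[1/N]$ is non-empty.

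Let $x \in X$. By Prop.~\ref{kill}, there are an affine open neighborhood $W$ of $x$ and an alteration $Y \to W$, with $Y$ closed in $\mathbb{P}^n_W$, such that $\NK_q(W) \to \NK_q(Y)$ is zero for all $q$. The scheme $W[1/N]$ is non-empty because $X$ is irreducible. Hence Prop.~\ref{transfer} shows that all the groups $\NK_q(W)$ are bounded. By Lemma~\ref{local}, first $W$ and then $X$ is $\NK$-bounded.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{kh}]
Let $\Delta^s \cong \mathbb{A}^s$ be the algebraic $s$-simplex, and let $C_s$ be the cofiber of $K(X) \to K(X \times \Delta^s)$. The cofiber $C$ of $K(X) \to \KH(X)$ is the geometric realization of $[s] \mapsto C_s$, so there is a spectral sequence
$$E^1_{s,t} = \pi_t(C_s) \Rightarrow \pi_{s+t}(C).$$
The spectrum $C_s$ is the direct sum of the spectra $\NK(\mathbb{A}^j_X)$ for $0 \leqslant j < s$. Thm.~\ref{main} applies to each $\mathbb{A}^j_X$, so each $E^1_{s,t}$ is annihilated by a power of $N$. By~\cite[Thm.~B]{kst}, the map $K_t(X) \to K_t(\mathbb{A}^s_X)$ is an isomorphism for all $s \geqslant 0$ and $t \leqslant -\dim X$. Thus only finitely many terms of each total degree are non-zero, and every $\pi_q(C)$ is annihilated by a power of $N$.
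\end{proof}

\section{Group rings and a counterexample}\label{ringsection}

The proofs of Thms.~\ref{orders} and~\ref{example} both use excision. Consider a homotopy pull-back square of connective ring spectra
$$\begin{matrix}
A & \longrightarrow & B \\
\downarrow & & \downarrow \\
A' & \longrightarrow & B',
\end{matrix}$$
and let $F$ be the fiber of the multiplication map $A' \otimes_A B \to B'$. Land and Tamme prove that the induced square of $K$-theory spectra is cartesian if $F = 0$~\cite[Main Thm.]{lt}. They also prove that its iterated fiber has bounded homotopy groups if $F$ is $1$-connective and $\pi_*(F)$ is annihilated by a positive integer~\cite[Thm.~C]{lt}. Both hypotheses persist after adjoining a variable, so both conclusions hold for $\NK$. The comparison with a maximal order in the next proof follows~\cite{lt} and~\cite{cpt}.

\begin{proof}[Proof of Thm.~\ref{orders}]
Choose a number field $L$ that splits $\Lambda \otimes \Q$, let $O$ be its ring of integers, and put $\Gamma = O \otimes \Lambda$. As a bimodule over $R \otimes \Lambda$, the ring $R \otimes \Gamma$ is a sum of $[L:\Q]$ copies of $R \otimes \Lambda$. So the transfer shows that the kernel of $\NK_q(R \otimes \Lambda) \to \NK_q(R \otimes \Gamma)$ is annihilated by $[L:\Q]$. It therefore suffices to bound $\NK_q(R \otimes \Gamma)$.

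Let $M \supset \Gamma$ be a maximal $O$-order. It is a finite product of endomorphism rings of finitely generated projective $O$-modules~\cite[Sect.~21]{reiner}. Hence $R \otimes M$ is Morita equivalent to a finite product of copies of $R \otimes O$. The latter ring is quasi-excellent, and $R \otimes L$ is regular, being \'etale over $R \otimes \Q$. By Thm.~\ref{main}, the groups $\NK_q(R \otimes M)$ are bounded.

Choose $n > 0$ such that $I = nM$ is contained in $\Gamma$. The rings $\Gamma$, $M$, $\Gamma/I$, and $M/I$ form a homotopy pull-back square, and so do their derived tensor products with $R$. For the latter square,
$$F \simeq R \otimes^L \tau_{\geqslant 1}(\Gamma/I \otimes^L_\Gamma M).$$
This is $1$-connective. Its homology is annihilated by $n$, since a complex of abelian groups is quasi-isomorphic to its homology. By the excision result above, it remains to show that $\NK_q(R \otimes^L D)$ is bounded for the finite rings $D = \Gamma/I$ and $D = M/I$.

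Let $J$ be the radical of $D$, which is nilpotent. By Thm.~\ref{nil}, the maps
$$\NK(R \otimes^L D) \to \NK(R \otimes D) \to \NK(R \otimes D/J)$$
are isogenies. The ring $D/J$ is a finite product of matrix algebras over finite fields $k$. For each of them, $\NK_q(R \otimes k)$ is bounded by Thm.~\ref{finite}.
\end{proof}

The ring in the last proof comes from a classical construction of analytically ramified local domains by means of a derivation; compare~\cite{fr}.

\begin{proof}[Proof of Thm.~\ref{example}]
Choose $z \in \Z_p$ transcendental over $\Q$. Let $B = \Z_p[\epsilon]$ with $\epsilon^2 = 0$, and consider the ring homomorphism
$$\varphi \colon \Q(z) \to B[1/p], \qquad \varphi(a) = a + \frac{da}{dz}\,\epsilon.$$
We set $R = \varphi^{-1}(B)$. Then $R[1/p] = \Q(z)$ and $p^rR = \varphi^{-1}(p^rB)$. The resulting injection $R/p^r \to B/p^r$ is also surjective, because $\varphi(z) = z + \epsilon$ and $z$ is congruent to an integer modulo $p^r$.

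Every non-zero prime ideal of $R$ contains $p$, and $R/p \cong \mathbb{F}_p[\epsilon]$. So $R$ has exactly one non-zero prime ideal, and this ideal is generated by two elements. By Cohen's theorem that a ring with finitely generated prime ideals is Noetherian, $R$ is a one-dimensional Noetherian local domain.

The isomorphisms $R/p^r \to B/p^r$ give an isomorphism $R[1/p]/R \to B[1/p]/B$. Hence the rings $R$, $B$, $R[1/p]$, and $B[1/p]$ form a homotopy pull-back square, and for this square $F = 0$. As the field $R[1/p]$ has trivial Nil groups, we obtain an exact sequence
$$\NK_1(\Z_p[\epsilon]) \to \NK_1(\Q_p[\epsilon]) \to \NK_0(R).$$
For a commutative ring $k$, we have $K_1(k[\epsilon]) = K_1(k) \oplus (1 + \epsilon k)$. So for $k$ regular, $\NK_1(k[\epsilon]) \cong tk[t]$, naturally in $k$. Therefore $\NK_0(R)$ contains $t\Q_p[t]/t\Z_p[t]$, which is a direct sum of copies of $\Q_p/\Z_p$.
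\end{proof}

\end{document}
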